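\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\tilde}

\begin{document}

\title[LDP for many-server load balancing]{Large Deviations for Many-Server Load Balancing: Any Number of Choices, Join-the-Idle-Queue, and the Steady State}
\author{Claude}
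\date{Autonomous unpublished manuscript}

\begin{abstract}
A sample path large deviation principle (LDP) is proved for $n$ parallel queues, as $n\to\infty$, under every policy that sends a job to a shortest queue if that queue is below a fixed threshold, and to a queue of random rank otherwise. The class contains Join-the-Shortest-Queue (JSQ) and its variants with a growing number of choices, for which an LDP was known. It also contains the supermarket model with a fixed number of choices and Join-the-Idle-Queue, for which the problem had been left open. The rate function is the integral of an explicit Lagrangian, and no moment condition is placed on the initial state. The key step is that, when controls are indexed by rank, the controlled fluid equations are an order-preserving contraction in $\ell_1$ for every control. For subcritical loads we also prove an LDP in $\ell_1$ for the stationary distributions of these models. Finally, we disprove a conjecture of Budhiraja, Friedlander and Wu on the optimal paths to unbalanced states under JSQ.

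\smallskip
\noindent\textbf{AMS 2020 subject classifications:} 60F10, 60K25, 60J74, 90B15.

\noindent\textbf{Keywords:} large deviations, load balancing, supermarket model, join-the-idle-queue, discontinuous statistics, diminishing rates, quasipotential.
\end{abstract}

\maketitle

\section{Introduction}

Jobs arrive at a bank of $n$ single-server queues as a Poisson process of rate $n\lambda_n$, where $\lambda_n\to\lambda\in(0,\infty)$, and have independent exponential service times of mean one. A dispatcher assigns each job to a queue on arrival. Under Join-the-Shortest-Queue (JSQ) it picks a shortest queue. Under JSQ($d$), also called the supermarket model \cite{Mit,VDK}, it picks the shortest of $d$ randomly sampled queues. Under Join-the-Idle-Queue (JIQ) \cite{Lu} it picks an empty queue if there is one and a uniformly random queue otherwise. Let $X^n_i(t)$ be the fraction of queues that hold at least $i$ jobs at time $t$. This paper concerns the large deviations of the occupancy process $X^n=(X^n_i)_{i\ge1}$ as $n\to\infty$.

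Budhiraja, Friedlander and Wu \cite{BFW} proved a sample path large deviation principle (LDP) for JSQ in the product topology. Budhiraja and Wu \cite{BW} extended it to JSQ($d_n$) with $d_n\to\infty$ and to the $\ell_1$ topology. The first paper leaves JIQ open, and the second leaves open JSQ($d$) with $d\ge2$ fixed. Our main result, Theorem \ref{thm:main}, settles both problems and contains both earlier LDPs. It applies to every policy that joins a shortest queue when some queue is below a fixed threshold, and otherwise joins a queue whose rank is drawn from an arbitrary distribution. Its only hypothesis is that the parameters and initial states converge.

The theorem is stated for the cumulative arrival and departure fluxes $(A_i,D_i)$ at each level $i$, which makes the rate function explicit. For JSQ($d$) started near $x$ it is
\[
\int_0^T\sum_{i\ge1}\Big[h\big(\dot A_i\,\big|\,\lambda(\zeta_{i-1}^d-\zeta_i^d)\big)+h\big(\dot D_i\,\big|\,\zeta_i-\zeta_{i+1}\big)\Big]dt,\qquad \zeta=x+A-D,
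\]
where $h(a|b)=a\log(a/b)-a+b$. We give two applications. Theorem \ref{thm:stat} is an LDP in $\ell_1$ for the stationary distributions when $\lambda<1$. It covers JSQ, JIQ and JSQ($d_n$) for $d_n\ge2$, fixed or growing. Theorem \ref{thm:conj} shows that the optimal paths by which JSQ reaches an unbalanced state do not have the form proposed in \cite[Conjecture 2.6]{BFW}.

As explained in \cite{BFW}, these models are hard because they combine infinite dimension, discontinuous rates and rates that tend to zero. General results on vanishing rates, such as \cite{DRW,PR}, concern finite-dimensional systems with continuous rates. We take the use of fluxes from this literature, in particular \cite{PR}. For discontinuous rates, Dupuis, Ellis and Weiss \cite{DEW} gave a general upper bound, which need not be tight. Our rate function has the form of their bound, so that bound is tight for the present models. A moderate deviation principle for JSQ($d$) is proved in \cite{WW}, and JSQ with a fixed number of servers is treated in \cite{PV}. Large deviations of stationary mean-field systems are studied in \cite{BS} for finitely many states. For countably many states, \cite{YS} treats a different class of models and shows that the usual quasipotential can fail to be the rate function.

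We now describe the proof. As in \cite{PV,BFW,BW}, the lower bound depends on uniqueness for a controlled fluid equation. In \cite{BFW,BW} there is a separate service control for each queue length, and uniqueness is obtained for a modified control, after a sequence of approximations of the target path. We instead attach the controls to the \emph{ranks} of the queues. The controlled equation then has the structure of a monotone difference scheme for a scalar conservation law. Such schemes preserve order and contract in $\ell_1$ \cite{CM}. Lemma \ref{lem:comp} shows that both properties survive multivalued rates and the threshold mechanism, so uniqueness holds for \emph{every} control. Monotonicity and coupling by rank are familiar for the uncontrolled supermarket model \cite{VDK,Tur,LM,MBLW}. What is new here is their use for arbitrary controls. Order preservation also removes a difficulty specific to JIQ, where the cost of a control depends on the path that it produces.

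Section \ref{sec:model} gives the model and the results. Section \ref{sec:prep} contains a dual formula for the rate function and the exponential tightness estimates. Theorem \ref{thm:main} is proved in Sections \ref{sec:upper}--\ref{sec:compact}, Theorem \ref{thm:stat} in Section \ref{sec:stat}, and Theorem \ref{thm:conj} in Section \ref{sec:conj}.

\subsection{Notation}
The space $\R^\infty$ carries the product topology, and $\|\cdot\|$ is the norm of $\ell_1$. Inequalities, minima and positive parts of sequences are coordinatewise. For a Polish space $E$, $\D_E$ is the Skorokhod space of $E$-valued paths on $[0,T]$. All LDPs have speed $n$, and rate functions are required to have compact sub-level sets. For $a,b\ge0$ let
\begin{equation}\label{eq:h}
h(a|b)=a\log\frac ab-a+b=\sup_{f\in\R}\{fa-b(e^f-1)\},
\end{equation}
with $h(0|b)=b$ and $h(a|0)=\infty$ for $a>0$. This function is jointly convex and positively homogeneous, hence subadditive, and $a\le h(a|b)+2b$.

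\section{Model and Results}\label{sec:model}

\subsection{Model Description}
Let $\Sp\subset\R^\infty$ be the compact set of nonincreasing sequences $y=(y_i)_{i\ge1}$ in $[0,1]$. Put $y_0=1$ and $r_i(y)=y_i-y_{i+1}$. Let $\Sp_1=\Sp\cap\ell_1$, with the $\ell_1$ metric. The states of the $n$-th system form the set $\Sp^n$ of finitely supported $y\in\Sp$ with entries in $n^{-1}\N_0$.

A policy is given by a threshold $m\in\N_0$ and the distribution function $F_n$ of a probability measure on $(0,1]$. If some queue has fewer than $m$ jobs, an arrival joins a shortest queue. Otherwise it joins the $k$-th longest queue with probability $F_n(k/n)-F_n((k-1)/n)$. In state $y$, it therefore joins a queue with at least $i$ jobs with probability
\[
p^n_i(y)=\one_{\{y_i=1\}}\quad(0\le i\le m),\qquad p^n_i(y)=\one_{\{y_m=1\}}F_n(y_i)\quad(i>m).
\]
The coordinate $X^n_i$ increases by $1/n$ at rate $n\lambda_n(p^n_{i-1}-p^n_i)(X^n)$ and decreases by $1/n$ at rate $nr_i(X^n)$. Let $A^n_i(t)$ and $D^n_i(t)$ be the total upward and downward movement of $X^n_i$ during $[0,t]$. Thus $X^n=X^n(0)+A^n-D^n$. Write $Z^n=(A^n,D^n)$.

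\begin{assumption}\label{ass:1}
The threshold $m$ is fixed and $\lambda_n\to\lambda\in(0,\infty)$. The initial states $X^n(0)=x^n\in\Sp^n$ converge coordinatewise to some $x\in\Sp$. The $F_n$ converge weakly to the distribution function $F$ of a probability measure on $[0,1]$.
\end{assumption}

This assumption is in force throughout. By compactness, the conditions on $x^n$ and $F_n$ always hold along a subsequence. We set $F(0-)=0$.

\begin{example}\label{ex:policies}
JSQ($d_n$) has $m=0$. With replacement $F_n(u)=u^{d_n}$, and without replacement $F_n(u)=\binom{\lfloor nu\rfloor}{d_n}/\binom n{d_n}\le u^{d_n}$. The limit is $F(u)=u^d$ if $d_n=d$, and $F=\one_{\{1\}}$ if $d_n\to\infty$. JSQ is the case $d_n=n$ without replacement. JIQ has $m=1$ and $F_n(u)=u$. The Idle-One-First policy of \cite{GW} has $m=2$ and $F_n(u)=u$.
\end{example}

\subsection{Rate Function}
For $y\in\Sp$, let $\cP(y)$ be the set of sequences $1=p_0\ge p_1\ge\dots\ge0$ such that
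\[
p_i=0\ \text{ if }1\le i\le m\text{ and }y_i<1,\qquad p_mF(y_i-)\le p_i\le p_mF(y_i)\ \text{ if }i>m.
\]
This set is nonempty, compact and convex. For $\alpha,\delta\in[0,\infty)^\infty$ define
\begin{equation}\label{eq:L}
L(y,\alpha,\delta)=\min_{p\in\cP(y)}\sum_{i\ge1}h\big(\alpha_i\,\big|\,\lambda(p_{i-1}-p_i)\big)+\sum_{i\ge1}h\big(\delta_i\,\big|\,r_i(y)\big).
\end{equation}
Let $\cZ_x$ be the closed set of $z=(A,D)\in\D_{\R^\infty\times\R^\infty}$ whose coordinates are nondecreasing and vanish at $0$, and whose \emph{state path} $\zeta=x+A-D$ stays in $\Sp$. If $z\in\cZ_x$ has absolutely continuous coordinates, put
\begin{equation}\label{eq:I}
I_x(z)=\int_0^TL\big(\zeta(t),\dot A(t),\dot D(t)\big)\,dt.
\end{equation}
Otherwise put $I_x(z)=\infty$. From $a\le h(a|b)+2b$ we obtain
\begin{equation}\label{eq:mass}
\|A(T)\|+\|D(T)\|\le I_x(z)+2(\lambda+1)T.
\end{equation}

In the standard cases the minimum in \eqref{eq:L} is explicit. Suppose that $y_i\to0$ and $\alpha\in\ell_1$. For JSQ($d$), the only element of $\cP(y)$ is $(y_i^d)_i$. For $m=0$ and $F=\one_{\{1\}}$, the minimum is
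\begin{equation}\label{eq:LJSQ}
h\big(\|\alpha\|\,\big|\,\lambda\big)\quad\text{if }\alpha_{i+1}=0\text{ whenever }y_i<1,
\end{equation}
and is infinite otherwise. For JIQ, with $\eta=\sum_{i\ge2}\alpha_i$, it is
\[
h\big(\|\alpha\|\,\big|\,\lambda\big)+\sum_{i\ge2}h\big(\alpha_i\,\big|\,\eta\,r_{i-1}(y)\big)\quad\text{if }y_1=1\text{ or }\eta=0,
\]
and is infinite otherwise.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] The sequence $Z^n$ satisfies an LDP on $\D_{\R^\infty\times\R^\infty}$ with rate function $I_x$.
\item[(b)] If $\lim_ix_i=0$ and $F(0)=0$, the same LDP holds on $\D_{\ell_1\times\ell_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), the upper bound on closed sets is proved in Section \ref{sec:upper} and the lower bound on open sets in Section \ref{sec:lower}. Section \ref{sec:compact} shows that $I_x$ has compact sub-level sets and proves (b).
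\end{proof}

\begin{remark}
By the contraction principle, $X^n$ satisfies an LDP on $\D_{\Sp}$ with rate function $\zeta\mapsto\inf\{I_x(A,D):x+A-D=\zeta\}$. This LDP holds on $\D_{\Sp_1}$ if $F(0)=0$ and $x^n\to x$ in $\ell_1$. The free process of \cite{BFW,BW} is $Y^n_i=x^n_i+\one_{\{i=1\}}\|A^n\|-D^n_i$. Hence (b) with $m=0$ and $F=\one_{\{1\}}$ yields the LDPs for $(X^n,Y^n)$ in those papers.
\end{remark}

For the steady state we need the policy to be at least as good as random routing.

\begin{assumption}\label{ass:2}
We have $\lambda<1$, $F_n(u)\le u$ for all $n$ and $u$, and $F$ is continuous on $[0,1)$. If $m=0$, then also $\sup_nF_n(u)/u\to0$ as $u\downarrow0$.
\end{assumption}

When $\lambda<1$, this holds for all policies in Example \ref{ex:policies}, provided $d_n\ge2$. Define $x^*\in\Sp_1$ by $x^*_1=\lambda$ and $x^*_{i+1}=\one_{\{m=0\}}\lambda F(x^*_i)$. For $x,y\in\Sp_1$, let $c_T(x,y)$ be the infimum of $I_x(z)$, with horizon $T$, over all $z$ with $\zeta(T)=y$. Let
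\[
V(y)=\lim_{\eps\downarrow0}\ \inf\{c_T(x^*,y'):T>0,\ \|y'-y\|<\eps\}
\]
be the lower semicontinuous envelope of the quasipotential.

\begin{theorem}\label{thm:stat}
Under Assumption \ref{ass:2}, $X^n$ has a unique stationary distribution $\pi_n$ for all large $n$, and $\pi_n$ satisfies an LDP on $\Sp_1$ with rate function $V$.
\end{theorem}

\begin{remark}
The case $m=0$, $d_n=1$ has to be excluded. There a given queue has at least $n$ jobs with probability $\lambda_n^n$, so $\pi_n$ is not exponentially tight in $\ell_1$. In that case the queues are independent, and Sanov's theorem gives the LDP in the product topology.
\end{remark}

Our last result concerns JSQ. Take $m=0$, $F=\one_{\{1\}}$ and $x=(1,0,0,\dots)$. Fix $q\in\{0,1\}$, $j\ge q+2$ and $c\in(0,1)$. Let $y^*$ be the state in which a fraction $c$ of the queues have length $j$ and the others have length $q$. A state path is \emph{optimal} if it comes from a minimizer of $I_x$ over the set of $z$ with $\zeta(t)=y^*$ for some $t\le T$.

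According to \cite[Conjecture 2.6]{BFW}, an optimal path first brings a fraction $c$ of the queues to length $j$ and the others to length $j-1$, and then keeps $\zeta_j=c$ while the others drain. For $q=1$ the path is also conjectured to be piecewise linear. Our range of $(q,j)$ covers both parts of the conjecture except $(q,j)=(1,2)$, where there is nothing to drain.

\begin{theorem}\label{thm:conj}
Optimal paths exist for all $\lambda,T>0$. If $\zeta$ is optimal and $\zeta(\tau)=y^*$, then
\begin{enumerate}
\item[(a)] $\zeta_j(t)>c$ for all $t<\tau$ sufficiently close to $\tau$;
\item[(b)] $\zeta$ is not affine on any interval $[\tau-s,\tau]$ with $s>0$.
\end{enumerate}
\end{theorem}

Thus an optimal path builds more long queues than it needs. We do not obtain a closed form for the optimal paths or for their cost.

\section{Dual Representation and Exponential Tightness}\label{sec:prep}

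\subsection{Dual Representation}
If $u_n\to u$ in $[0,1]$, weak convergence gives
\begin{equation}\label{eq:port}
F(u-)\le\liminf_nF_n(u_n)\le\limsup_nF_n(u_n)\le F(u).
\end{equation}
The same holds with $F(u_n)$ or $F(u_n-)$ in place of $F_n(u_n)$. Also, the condition $y_i<1$ is open. It follows that $\{(y,p):p\in\cP(y)\}$ is closed, and that all limit points of $p^n(y^n)$ lie in $\cP(y)$ when $y^n\to y$.

For a pair $w=(f,g)$ of finitely supported sequences, let
\[
H(y,w)=\max_{p\in\cP(y)}\lambda\sum_i(p_{i-1}-p_i)(e^{f_i}-1)+\sum_ir_i(y)(e^{g_i}-1).
\]
Let $H_n(y,w)$ be the same expression without the maximum, with $\lambda_n$ and $p^n(y)$ in place of $\lambda$ and $p$. By the preceding paragraph, $H(\cdot,w)$ is upper semicontinuous and
\begin{equation}\label{eq:Hn}
\limsup_nH_n(y^n,w)\le H(y,w)\quad\text{whenever }y^n\to y.
\end{equation}
Let $\mathcal W$ be the set of continuous functions $t\mapsto w(t)=(f(t),g(t))$ with only finitely many coordinates that are not identically zero. For $z\in\cZ_x$ put
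\[
\Phi_w(z)=\int_0^T\langle w,dz\rangle-\int_0^TH(\zeta(t),w(t))\,dt.
\]

\begin{lemma}\label{lem:dual}
On $\cZ_x$ we have $I_x=\sup_{w\in\mathcal W}\Phi_w$. The function $I_x$ is lower semicontinuous.
\end{lemma}

\begin{proof}
The expression maximized in $H$ is continuous and affine in $p$, and convex in $w$. The minimax theorem and \eqref{eq:h} give
\begin{equation}\label{eq:minimax}
L(y,\alpha,\delta)=\sup_w\{\langle w,(\alpha,\delta)\rangle-H(y,w)\}.
\end{equation}
Hence $\Phi_w\le I_x$.

For the converse, note that $H(y,\cdot)$ is locally Lipschitz, uniformly in $y$. So $\sup_w\Phi_w(z)$ is unchanged if continuous functions $w$ are replaced by bounded Borel ones. If a coordinate of $z$ charges a Lebesgue null set $B$, take the corresponding coordinate of $w$ to be $\theta\one_B$ and let $\theta\to\infty$. This shows that the supremum is infinite. Otherwise, list the rational finitely supported vectors as $w^1=0,w^2,\dots$. Let $w(t)$ be the first of $w^1,\dots,w^k$ that maximizes $\langle w,\dot z(t)\rangle-H(\zeta(t),w)$. As $k\to\infty$, $\Phi_w(z)$ increases to $I_x(z)$ by \eqref{eq:minimax} and monotone convergence.

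Convergence in $\cZ_x$ implies weak convergence of the Stieltjes measure of each coordinate, and convergence of $\zeta(t)$ for a.e.\ $t$. By Fatou's lemma each $\Phi_w$, $w\in\mathcal W$, is lower semicontinuous. Since $\cZ_x$ is closed, so is $I_x$.
\end{proof}

\subsection{Exponential Tightness}
We use the following criterion \cite[Lemma 3.3]{FK}. A sequence of random variables in a complete separable metric space is exponentially tight if, for all $M,\eps>0$, there is a compact set whose $\eps$-neighborhood is missed with probability at most $e^{-Mn}$ for all large $n$. We also use that a Poisson variable of mean $n\rho$ exceeds $n\eps>n\rho$ with probability at most $e^{-nh(\eps|\rho)}$. The exponent $h(\eps|\rho)$ tends to infinity as $\rho\downarrow0$ or $\eps\uparrow\infty$.

\begin{lemma}\label{lem:tight}
The sequence $Z^n$ is exponentially tight in $\D_{\R^\infty\times\R^\infty}$. If $\lim_ix_i=0$ and $F(0)=0$, it is exponentially tight in $\D_{\ell_1\times\ell_1}$.
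\end{lemma}

\begin{proof}
The total jump rate is at most $n(\lambda_n+1)$. Given $M$ and $\eps$, we can therefore choose $R$ and a finite partition of $[0,T]$ with the following property. Outside an event of probability at most $e^{-Mn}$, we have $\|Z^n(T)\|\le R$, and $\|Z^n\|$ increases by at most $\eps$ on each interval of the partition. Then $Z^n$ is uniformly within $\ell_1$-distance $\eps$ of its piecewise linear interpolation. These interpolations lie in a fixed compact subset of $\D_{\R^\infty\times\R^\infty}$, which proves the first claim.

For the second claim it suffices to show that, for a suitable $K$, the coordinates $i>2K$ contribute at most $\eps$ to $\|Z^n(T)\|$, outside a further event of probability $e^{-Mn}$. If $\|Z^n(T)\|\le R$, then
\[
X^n_{2K}(t)\le\frac1K\sum_{i=K+1}^{2K}X^n_i(t)\le x^n_K+\frac RK,\qquad t\le T.
\]
Given $\eta>0$, choose $K>m$ such that the right side is at most $\eta$ for large $n$. While $X^n_{2K}\le\eta$, the coordinates $i>2K$ jump at total rate at most $n(\lambda_nF_n(\eta)+\eta)$. Since $\limsup_nF_n(\eta)\le F(\eta)\to0$ as $\eta\downarrow0$, the Poisson bound finishes the proof.
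\end{proof}

\section{Large Deviation Upper Bound}\label{sec:upper}

Let $B(z,\eps)$ denote a ball in $\D_{\R^\infty\times\R^\infty}$. We claim that, for every $z$,
\begin{equation}\label{eq:local}
\lim_{\eps\downarrow0}\limsup_n\frac1n\log\PP(Z^n\in B(z,\eps))\le-I_x(z).
\end{equation}
If $z\notin\cZ_x$, a small ball around $z$ is disjoint from $\cZ_{x^n}$ for large $n$, and the claim is trivial. Let $z\in\cZ_x$ and $w\in\mathcal W$. Define $\Phi^n_w$ on the possible paths of $Z^n$ in the same way as $\Phi_w$, using $H_n$ and $x^n$. The exponential martingale of a jump process with bounded rates gives $\E\exp\{n\Phi^n_w(Z^n)\}=1$.

By \eqref{eq:Hn} and Fatou's lemma, $\liminf_k\Phi^{n_k}_w(z^k)\ge\Phi_w(z)$ whenever $n_k\to\infty$ and $z^k\to z$. So for each $\eta>0$ there is $\eps>0$ such that $\Phi^n_w\ge\Phi_w(z)-\eta$ on $B(z,\eps)$ for all large $n$. Markov's inequality bounds the left side of \eqref{eq:local} by $-\Phi_w(z)$, and Lemma \ref{lem:dual} proves the claim.

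A finite covering gives the upper bound for compact sets. Lemma \ref{lem:tight} extends it to closed sets. \qed

\section{Large Deviation Lower Bound}\label{sec:lower}

We first introduce the controlled equation and state three lemmas about it. The lower bound is deduced from them in Section \ref{sec:lowerproof}, and they are proved afterwards.

\subsection{The Controlled Equation}
A \emph{control} is a triple $(a,\kappa,\varphi)$ of nonnegative Borel functions. Here $a\in L^1[0,T]$, $\varphi\in L^1([0,T]\times[0,1])$, and each $\kappa(t,\cdot)$ is a probability density on $[0,1]$ with
\[
C(t)=\int_0^1h(\kappa(t,v)|1)\,dv<\infty.
\]
Put $G_t(v)=\int_0^v\kappa(t,v')\,dv'$ and $S_t(u)=\int_0^u\varphi(t,u')\,du'$. Both are continuous and nondecreasing, for a.e.\ $t$. The control sets the arrival rate to $na(t)$, replaces $F_n$ by $G_t\circ F_n$, and serves the queue of rank $nu$ at rate about $\varphi(t,u)$.

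A \emph{solution} from $x$ is a path $\zeta$ in $\Sp$ with $\zeta(0)=x$ and absolutely continuous coordinates, together with Borel functions $a=b_0\ge b_1\ge\dots\ge0$, such that for a.e.\ $t$
\begin{align}
&\dot\zeta_i=b_{i-1}-b_i-S_t(\zeta_i)+S_t(\zeta_{i+1}),&&i\ge1,\label{eq:ode}\\
&b_i=0\ \text{ if }\zeta_i<1,&&1\le i\le m,\label{eq:low}\\
&b_mG_t(F(\zeta_i-))\le b_i\le b_mG_t(F(\zeta_i)),&&i>m.\label{eq:high}
\end{align}
One should think of $b_i$ as the rate of arrivals to queues with at least $i$ jobs. The \emph{flux} $z=(A,D)\in\cZ_x$ of the solution is given by $\dot A_i=b_{i-1}-b_i$ and $\dot D_i=S_t(\zeta_i)-S_t(\zeta_{i+1})$. Its \emph{cost} is
\[
J=\int_0^T\Big[h(a(t)|\lambda)+b_m(t)C(t)+\int_0^1h(\varphi(t,u)|1)\,du\Big]dt.
\]

\begin{lemma}\label{lem:comp}
Let $(\zeta,b)$ and $(\ti\zeta,\ti b)$ be solutions from $x$ and $\ti x$ for the controls $(a,\kappa,\varphi)$ and $(\ti a,\kappa,\varphi)$.
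\begin{enumerate}
\item[(a)] For all $t$,
\[
\|(\zeta(t)-\ti\zeta(t))^+\|+\int_0^t\big(S_s(\zeta_1)-S_s(\ti\zeta_1)\big)^+ds\le\|(x-\ti x)^+\|+\int_0^t(a-\ti a)^+ds.
\]
\item[(b)] If $\ti x=x$ and $\ti a=a$, then $\ti\zeta=\zeta$, and $\ti b=b$ a.e.
\item[(c)] If $\ti x\le x$ and $\ti a\le a$, then $\ti\zeta\le\zeta$, and $\ti b_m\le b_m$ a.e.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:control}
If $I_x(z)<\infty$, then $z$ is the flux of a solution from $x$, for some control, with $J\le I_x(z)$.
\end{lemma}

Given a control, define
\[
b^n_i(t)=a(t)\one_{\{X^n_i(t)=1\}}\quad(0\le i\le m),\qquad b^n_i(t)=b^n_m(t)\,G_t(F_n(X^n_i(t)))\quad(i>m).
\]
Let $\Q_n$ be the law of the time-inhomogeneous chain, started from $x^n$, in which $X^n_i$ increases at rate $n(b^n_{i-1}-b^n_i)$ and decreases at rate $n(S_t(X^n_i)-S_t(X^n_{i+1}))$. These rates vanish whenever the original ones do.

\begin{lemma}\label{lem:lln}
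Every control has a solution from every $x\in\Sp$. Under $\Q_n$, $Z^n$ converges in probability to its flux. Moreover $\E_{\Q_n}\int_0^Tb^n_m\psi\,dt\to\int_0^Tb_m\psi\,dt$ for every bounded Borel function $\psi$.
\end{lemma}

\subsection{Proof of the Lower Bound}\label{sec:lowerproof}
Let $z$ be the flux of a solution with cost $J<\infty$, and let $O$ be an open set containing $z$. By Lemma \ref{lem:control} it suffices to show that
\begin{equation}\label{eq:lb}
\liminf_n\frac1n\log\PP(Z^n\in O)\ge-J.
\end{equation}

Suppose first that $C$ is bounded on $\{a>0\}$. By Girsanov's formula for jump processes, the relative entropy $\mathcal R_n$ of $\Q_n$ with respect to the original law satisfies
\[
\frac{\mathcal R_n}n=\E_{\Q_n}\int_0^T\sum_{i\ge1}\Big[h\big(b^n_{i-1}-b^n_i\,\big|\,\lambda_n(p^n_{i-1}-p^n_i)\big)+h\big(S_t(X^n_i)-S_t(X^n_{i+1})\,\big|\,r_i\big)\Big]dt,
\]
where $p^n$ and $r$ are evaluated at $X^n(t)$. By Jensen's inequality, the service terms add up to at most $\int_0^1h(\varphi|1)\,du$. If $X^n_m<1$, the arrival terms add up to $h(a|\lambda_n)$. If $X^n_m=1$, Jensen's inequality bounds their sum by $\int_0^1h(a\kappa|\lambda_n)\,dv=h(a|\lambda_n)+aC$. In both cases the sum is at most $h(a|\lambda_n)+b^n_mC$.

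Lemma \ref{lem:lln} now gives $\limsup_n\mathcal R_n/n\le J$ and $\Q_n(Z^n\in O)\to1$. The entropy inequality
\[
\Q_n(Z^n\in O)\,\log\PP(Z^n\in O)\ge-\mathcal R_n-\log2
\]
yields \eqref{eq:lb}.

In general, let $a^k=a\one_{\{C\le k\}}$, and let $(\zeta^k,b^k)$ be the solution from $x$ for $(a^k,\kappa,\varphi)$. By Lemma \ref{lem:comp}, we have $\zeta^k\le\zeta$, $b^k_m\le b_m$ and
\[
\sup_t\|\zeta(t)-\zeta^k(t)\|\le\int_0^Ta\one_{\{C>k\}}\,dt\to0.
\]
By dominated convergence each coordinate of $D^k$ converges uniformly to that of $D$. The same follows for $A^k=\zeta^k-x+D^k$. So the flux of $\zeta^k$ lies in $O$ for large $k$. Since $b^k_m\le b_m$ and $h(0|\lambda)=\lambda$, its cost is at most $J+\lambda\,\mathrm{Leb}\{C>k\}$. Apply the first case and let $k\to\infty$. \qed

\smallskip
Comparing \eqref{eq:lb} with \eqref{eq:local}, we also obtain
\begin{equation}\label{eq:IJ}
I_x(z)\le J\quad\text{for the flux $z$ of every solution from $x$.}
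\end{equation}

\subsection{Proof of Lemma \ref{lem:comp}}
(a) Fix a time at which the equations hold and, for every $i$,
\[
\frac d{dt}(\zeta_i-\ti\zeta_i)^+=\one_{\{\zeta_i>\ti\zeta_i\}}\frac d{dt}(\zeta_i-\ti\zeta_i),\qquad\frac d{dt}(\zeta_i-\ti\zeta_i)=0\ \text{ if }\zeta_i=\ti\zeta_i.
\]
Almost every time has these properties. For $i\ge m$, let $\rho_i=b_i/b_m$ if $b_m>0$, and $\rho_i=G_t(F(\zeta_i))$ if $b_m=0$ and $i>m$. In both cases set $\rho_m=1$. Then $\rho_i$ is nonincreasing, $b_i=b_m\rho_i$, and $G_t(F(\zeta_i-))\le\rho_i\le G_t(F(\zeta_i))$ for $i>m$. Define $\ti\rho_i$ likewise, and put
\[
e_i=b_i-\ti b_i\quad(0\le i\le m),\qquad e_i=\rho_i-\ti\rho_i\quad(i>m),\qquad s_i=S_t(\zeta_i)-S_t(\ti\zeta_i).
\]

If $\zeta_i>\ti\zeta_i$, then $e_i\ge0$. For $i\le m$ this holds because $\ti b_i=0$, and for $i>m$ because $F(\zeta_i-)\ge F(\ti\zeta_i)$. Symmetrically, $e_i\le0$ if $\zeta_i<\ti\zeta_i$. Let $\sigma_i=1$ if $\zeta_i>\ti\zeta_i$, or if $\zeta_i=\ti\zeta_i$ and $e_i>0$. Let $\sigma_i=0$ otherwise. Then, for $i\ge1$,
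\[
\sigma_ie_i=e_i^+,\qquad\sigma_is_i=s_i^+,\qquad\frac d{dt}(\zeta_i-\ti\zeta_i)^+=\sigma_i\frac d{dt}(\zeta_i-\ti\zeta_i).
\]

We insert \eqref{eq:ode} and sum over $1\le i\le K$, where $K>m$. The service terms contribute
\[
\sum_{i=1}^K\sigma_i(s_{i+1}-s_i)\le\sum_{i=1}^K(s_{i+1}^+-s_i^+)=s_{K+1}^+-s_1^+.
\]
In the same way, the arrival terms with $i\le m$ contribute at most $e_0^+-e_m^+$. For $i\ge m$ we have $b_i-\ti b_i=e_m\rho_i+\ti b_m(\rho_i-\ti\rho_i)$. So the arrival terms with $m<i\le K$ contribute at most
\[
e_m^+\sum_{i=m+1}^K(\rho_{i-1}-\rho_i)+\ti b_m\sum_{i=m+1}^K\big[(\rho_{i-1}-\ti\rho_{i-1})^+-(\rho_i-\ti\rho_i)^+\big]\le e_m^+.
\]
Adding the three bounds gives
\begin{equation}\label{eq:key}
\frac d{dt}\sum_{i=1}^K(\zeta_i-\ti\zeta_i)^+\le(a-\ti a)^+-s_1^++s_{K+1}^+.
\end{equation}

We may assume that $\|(x-\ti x)^+\|<\infty$, so that $\lim_ix_i\le\lim_i\ti x_i$. Since $\sum_i|\dot\zeta_i|\le a+S_t(1)$ is integrable, $\lim_i\zeta_i(t)=\lim_ix_i$ for all $t$, and likewise for $\ti\zeta$. Thus $s_{K+1}^+\to0$ as $K\to\infty$, and $s^+_{K+1}\le S_t(1)$. Integrate \eqref{eq:key} and let $K\to\infty$.

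(b) Part (a), applied in both directions, gives $\ti\zeta=\zeta$. Then \eqref{eq:ode} determines $b_1,b_2,\dots$ recursively.

(c) Part (a) gives $\ti\zeta\le\zeta$. The second claim is trivial if $m=0$, so let $m\ge1$. At a.e.\ time with $\ti b_m>0$ we have $\ti\zeta_i=\zeta_i=1$ for $i\le m$, and the derivatives of these coordinates vanish. Summing \eqref{eq:ode} over $i\le m$ gives
\[
\ti b_m=\ti a-S_t(1)+S_t(\ti\zeta_{m+1})\le a-S_t(1)+S_t(\zeta_{m+1})=b_m.\qed
\]

\subsection{Proofs of Lemmas \ref{lem:control} and \ref{lem:lln}}

\begin{proof}[Proof of Lemma \ref{lem:control}]
Write $\alpha=\dot A$ and $\delta=\dot D$. A lower semicontinuous function on a closed subset of $E\times E'$, with $E,E'$ metrizable and $E'$ compact, has a Borel selection of minimizers in the second variable \cite[Proposition 7.33]{BSh}. So we may choose a minimizer $p=p(t)\in\cP(\zeta(t))$ in \eqref{eq:L} measurably. Fix $t$ with $L<\infty$. Then $\alpha_i=0$ whenever $p_{i-1}=p_i$, and $\delta_i=0$ whenever $r_i(\zeta)=0$.

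Let $\varphi=\delta_i/r_i(\zeta)$ on $(\zeta_{i+1},\zeta_i]$ for $i\ge1$, and $\varphi=1$ elsewhere. Then $S_t(\zeta_i)-S_t(\zeta_{i+1})=\delta_i$, and $\int_0^1h(\varphi|1)\,du$ equals the second sum in \eqref{eq:L}.

Let $k=\alpha_i/(p_{i-1}-p_i)$ on $(p_i,p_{i-1}]$ for $i\ge1$, and $k=\lambda$ elsewhere on $[0,1]$. The first sum in \eqref{eq:L} equals $\int_0^1h(k(v)|\lambda)\,dv$. Put $b_i=\int_0^{p_i}k(v)\,dv$ and $a=b_0$. Then $b_{i-1}-b_i=\alpha_i$, so \eqref{eq:ode} and \eqref{eq:low} hold.

If $b_m=0$, take $\kappa=1$. Then \eqref{eq:high} is trivial, and Jensen's inequality gives $\int_0^1h(k|\lambda)\,dv\ge h(a|\lambda)$. If $b_m>0$, take $\kappa(v)=p_mk(p_mv)/b_m$. Then $b_i=b_mG_t(p_i/p_m)$ for $i>m$, which gives \eqref{eq:high}. Furthermore
\[
\int_0^{p_m}h(k|\lambda)\,dv=h(b_m|\lambda p_m)+b_mC,\qquad\int_{p_m}^1h(k|\lambda)\,dv\ge h\big(a-b_m\,\big|\,\lambda(1-p_m)\big).
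\]
By subadditivity, $\int_0^1h(k|\lambda)\,dv\ge h(a|\lambda)+b_mC$.

Finally, $a$ and $\varphi$ are integrable by \eqref{eq:mass}. Integrating over $t$ gives $J\le I_x(z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lln}]
Every $x\in\Sp$ is a limit of states $x^n\in\Sp^n$, so we may treat existence and convergence together. Under $\Q_n$ the processes
\[
A^n_i-\int_0^\cdot(b^n_{i-1}-b^n_i)\,dt,\qquad D^n_i-\int_0^\cdot\big(S_t(X^n_i)-S_t(X^n_{i+1})\big)\,dt
\]
are martingales with second moments $O(1/n)$. Realize all the chains on one probability space. By Doob's inequality, every subsequence has a further subsequence along which all these martingales tend uniformly to zero almost surely. Fix an outcome for which they do.

We have $0\le b^n_i\le a$ and $0\le S_t\le S_t(1)$. From any further subsequence we can therefore extract one along which each $b^n_i$ converges weakly in $L^1[0,T]$ to some $b_i$, and each $A^n_i$ and $D^n_i$ converges uniformly. Let $\zeta$ be the limit of $X^n$. Dominated convergence gives \eqref{eq:ode}, and shows that the limit of $Z^n$ is the corresponding flux.

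If $i\le m$ and $\zeta_i(t)<1$, then $b^n_i(t)=0$ for large $n$. This gives \eqref{eq:low}. If $i>m$, then \eqref{eq:port} and the continuity of $G_t$ show that
\[
\big(b^n_i-b^n_mG_t(F(\zeta_i))\big)^+\quad\text{and}\quad\big(b^n_mG_t(F(\zeta_i-))-b^n_i\big)^+
\]
tend to zero pointwise, and hence in $L^1$. Taking weak limits gives \eqref{eq:high}.

So $(\zeta,b)$ is a solution. By Lemma \ref{lem:comp}(b) it depends neither on the outcome nor on the subsequence. This proves convergence in probability of $Z^n$ and of $\int b^n_m\psi\,dt$. The latter variables are uniformly bounded, so their means converge.
\end{proof}

\section{Compact Sub-level Sets and the $\ell_1$ Topology}\label{sec:compact}

If an exponentially tight sequence satisfies the lower bound with a lower semicontinuous function, then that function has compact sub-level sets \cite[Lemma 1.2.18]{DZ}. By Lemmas \ref{lem:dual} and \ref{lem:tight} and Section \ref{sec:lower}, this applies to $I_x$. Theorem \ref{thm:main}(a) follows.

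The set $\D_{\ell_1\times\ell_1}$ carries the law of every $Z^n$, and it contains $\{I_x<\infty\}$ by \eqref{eq:mass}. So the LDP holds on this set with the topology inherited from $\D_{\R^\infty\times\R^\infty}$ \cite[Lemma 4.1.5]{DZ}. An LDP in a Hausdorff topology extends to any finer topology in which the sequence is exponentially tight \cite[Corollary 4.2.6]{DZ}. The second part of Lemma \ref{lem:tight} now gives Theorem \ref{thm:main}(b). \qed

\section{Large Deviations in Steady State}\label{sec:stat}

Assumption \ref{ass:2} holds in this section, and $n$ is so large that $\lambda_n<1$. Note that $F(0)=0$. By Theorem \ref{thm:main}(b), if $x^n\to x$ in $\Sp_1$, then $X^n(T)$ satisfies an LDP on $\Sp_1$ with rate function $c_T(x,\cdot)$. The infimum defining $c_T$ is attained when it is finite. The bounds also hold for initial states given only along a subsequence, since the missing ones can be filled in.

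\subsection{Exponential Tightness}
The first lemma uses the standard coupling by rank \cite{Tur,MBLW}.

\begin{lemma}\label{lem:mean}
There is a unique stationary distribution $\pi_n$. For every $M>0$ there is $R$ such that the stationary process satisfies $\PP(\sup_{t\le n^2}\|X^n(t)\|>R)\le e^{-Mn}$ for large $n$.
\end{lemma}

\begin{proof}
Drop the superscript $n$, and let $\ti X$ be the system with uniformly random routing and the same initial state. Drive both systems by the same arrivals and the same rate-$n$ stream of potential departures, each event carrying an independent uniform mark $U$. An arrival joins a queue with at least $i$ jobs if and only if $U\le p^n_i(X)$, respectively $U\le\ti X_i$. A potential departure removes a job from a queue with at least $i\ge1$ jobs if and only if $U\le X_i$, respectively $U\le\ti X_i$.

The inequalities $\sum_{i>K}X_i\le\sum_{i>K}\ti X_i$, $K\ge0$, are preserved. Indeed, if all of them hold and the $K$-th is an equality, then $X_K\le\ti X_K$ and $X_{K+1}\ge\ti X_{K+1}$. Since $p^n_K(X)\le X_K$, an arrival that increases the left side also increases the right side. A departure that decreases the right side also decreases the left side.

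Hence $\|X\|\le\|\ti X\|$, and $\ti X$ describes $n$ independent stable M/M/1 queues. So $\pi_n$ exists and is unique, and under it $n\|X\|$ is dominated by a sum of $n$ independent geometric variables with ratio $\lambda_n$. By Chernoff's bound there is $R$ with $\pi_n(\|y\|>R-1)\le e^{-2Mn}$ for large $n$. Counting upcrossings of $R$, the probability in the statement is at most $(1+\lambda_nn^3)e^{-2Mn}$.
\end{proof}

\begin{lemma}\label{lem:stattight}
The sequence $\pi_n$ is exponentially tight in $\Sp_1$.
\end{lemma}

\begin{proof}
Fix $M,\eps>0$. By the criterion in Section \ref{sec:prep}, it suffices to find $K$ such that $\pi_n(\sum_{i>K}y_i>\eps)\le3e^{-Mn}$ for large $n$. Take $R$ from Lemma \ref{lem:mean}, and put $\theta=\max\{1,(M+7)/\eps\}$ and $T_n=4\theta Rn$. Let $X$ be the stationary process and $\mathcal L$ its generator.

\emph{Step 1: time spent with no idle server, when $m\ge1$.} Let $\Lambda(t)=\int_0^t\one_{\{X_1(s)=1\}}\,ds$. Choose $\gamma>0$ and $\lambda'<1$ with $\lambda e^\gamma<\lambda'$. Set
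\[
g(u)=\gamma\min\Big\{1,\frac{(u-\lambda')^+}{1-\lambda'}\Big\},\qquad\Theta(y)=\exp\Big\{\sum_{k=1}^{ny_1}g(k/n)+\gamma n\sum_{i\ge2}y_i\Big\}.
\]
Then $1\le\Theta(y)\le e^{\gamma n\|y\|}$. Since $m\ge1$, an arrival multiplies $\Theta$ by $e^{g(y_1+1/n)}$. A departure multiplies it by at most $e^{-g(y_1)}$. As $g$ is Lipschitz and vanishes on $[0,\lambda']$, there are constants $C_1,C_2>0$ such that, for large $n$,
\[
\frac{\mathcal L\Theta}{\Theta}(y)\le C_1+n\big(1-e^{-g(y_1)}\big)\big(\lambda_ne^{g(y_1)}-y_1\big)\le C_1-C_2n\one_{\{y_1=1\}}.
\]
Thus $\Theta(X(t))e^{C_2n\Lambda(t)-C_1t}$ is a supermartingale, given $X(0)$. For a sufficiently large constant $\Lambda_0$,
\[
\PP\big(\Lambda(T_n)>\Lambda_0,\ \|X(0)\|\le R\big)\le e^{\gamma Rn+C_1T_n-C_2\Lambda_0n}\le e^{-Mn}.
\]

Let $E$ be the event that $\|X\|\le R$ on $[0,T_n]$ and, if $m\ge1$, that $\Lambda(T_n)\le\Lambda_0$. In both cases $\PP(E^c)\le2e^{-Mn}$. On $E$ we have $X_K\le R/K$ throughout $[0,T_n]$.

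\emph{Step 2: long queues.} Let $Q_1,\dots,Q_n$ be the queue lengths. Put $\beta_t=e^{-(T_n-t)/4}$ and
\[
\Psi(t)=\prod_{k=1}^n\big(1+\beta_te^{\theta(Q_k(t)-K)}\big),\qquad w(i)=\frac{\beta_te^{\theta(i-K)}}{1+\beta_te^{\theta(i-K)}},\qquad W=\sum_{k:\,Q_k\ge1}w(Q_k).
\]
We bound the growth rate $(\partial_t+\mathcal L)\Psi/\Psi$. The time derivative contributes $\frac14\sum_kw(Q_k)\le\frac14(n\beta_t+W)$. Departures contribute $-(1-e^{-\theta})W\le-W/2$. An arrival to a queue of length $i$ multiplies $\Psi$ by $1+(e^\theta-1)w(i)$. Since $w$ is increasing, summation by parts bounds the contribution of arrivals by
\[
ne^\theta\Big[w(K-1)+\sum_{i\ge K}p^n_i(X)\big(w(i)-w(i-1)\big)\Big].
\]
As $e^\theta w(K-1)\le\beta_t$, we get
\begin{equation}\label{eq:growth}
\frac{(\partial_t+\mathcal L)\Psi}\Psi\le\frac54n\beta_t-\frac W4+ne^\theta\sum_{i\ge K}p^n_i(X)\big(w(i)-w(i-1)\big).
\end{equation}

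If $m=0$, choose $K$ such that $F_n(u)\le e^{-\theta}u/4$ for all $u\le R/K$ and all $n$. On $E$, the last term in \eqref{eq:growth} is then at most $\frac n4\sum_{i\ge K}X_i(w(i)-w(i-1))\le W/4$. If $m\ge1$, choose $K>\max\{m,e^\theta R\Lambda_0\}$. On $E$ we then have $p^n_i(X)\le\one_{\{X_1=1\}}R/K$ for $i\ge K$, so the integral of the last term over $[0,T_n]$ is at most $n$. In either case the integral of the growth rate over $[0,T_n]$ is at most $6n$ on $E$.

The process $\Psi(t)\exp\{-\int_0^t(\partial_s+\mathcal L)\Psi/\Psi\,ds\}$ is a nonnegative local martingale. If $\|X(0)\|\le R$, then $\theta Q_k(0)\le T_n/4$, so $\Psi(0)\le2^n$. Also $\Psi(T_n)\ge\exp\{\theta n\sum_{i>K}X_i(T_n)\}$. Therefore
\[
\PP\Big(E,\ \sum_{i>K}X_i(T_n)>\eps\Big)\le2^ne^{6n-\theta\eps n}\le e^{-Mn}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:stat}}
We follow the scheme of tracing a rare state backwards in time to the equilibrium (cf.\ \cite{FW,BS,YS}). Lemma \ref{lem:comp} replaces the usual requirement that states near $x^*$ can be reached from $x^*$ at small cost.

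We call the control $a=\lambda$, $\kappa=\varphi=1$ \emph{null}. The constant path $x^*$ is a solution for it, with $b_i=x^*_{i+1}$. By Lemma \ref{lem:control}, every path with $I_x=0$ is a solution for the null control. Applying Lemma \ref{lem:comp}(a) in both directions, every such solution satisfies
\begin{equation}\label{eq:diss}
\|\zeta(t)-x^*\|+\int_0^t|\zeta_1(s)-\lambda|\,ds\le\|\zeta(0)-x^*\|.
\end{equation}

\begin{lemma}\label{lem:back}
Let $B\subset\Sp_1$ be closed, and suppose that $\Gamma=-\limsup_nn^{-1}\log\pi_n(B)$ is finite. Then there are $y^0\in B$ and $y^1,y^2,\dots\in\Sp_1$ such that $\sum_{k\ge1}c_1(y^k,y^{k-1})\le\Gamma$ and $\liminf_k\|y^k-x^*\|=0$.
\end{lemma}

\begin{proof}
We first check that $c_1$ is jointly lower semicontinuous. Let $(u^k,v^k)\to(u,v)$. By the lower bound, there are $n_k\uparrow\infty$ and initial states within $1/k$ of $u^k$ from which
\[
\PP\big(\|X^{n_k}(1)-v^k\|<1/k\big)\ge\exp\{-n_k(c_1(u^k,v^k)+1/k)\}.
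\]
The upper bound along this sequence gives $\inf_{\|v'-v\|\le\eps}c_1(u,v')\le\liminf_kc_1(u^k,v^k)$. Now let $\eps\downarrow0$.

By Lemma \ref{lem:stattight}, there is a compact set $\cK$ with $\limsup_nn^{-1}\log\pi_n(\cK^c)<-\Gamma$. Fix $N\in\N$. For the stationary process, the event
\[
\{X^n(k)\in\cK\text{ for }k=0,\dots,N,\text{ and }X^n(N)\in B\}
\]
has probability at least $\pi_n(B)-(N+1)\pi_n(\cK^c)$. Along a subsequence this is $e^{-n(\Gamma+o(1))}$. The same lower bound then holds for the process started from suitable states $x^n\in\cK$, which we may assume to converge. Paths of finite cost are continuous. So the upper bound in Theorem \ref{thm:main}(b) produces a path on $[0,N]$, of cost at most $\Gamma$, that is in $\cK$ at integer times and ends in $B$. Read these paths backwards and let $N\to\infty$. A diagonal argument and lower semicontinuity give a sequence $(y^k)$ in $\cK$ with $y^0\in B$ and $\sum_kc_1(y^k,y^{k-1})\le\Gamma$.

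It remains to show that $x^*$ belongs to the closed set $\Omega$ of limit points of $(y^k)$. Choose $k_l\to\infty$ such that $y^{k_l-i}\to u^i\in\Omega$ for each $i\ge0$. Then $c_1(u^i,u^{i+1})=0$, so $u^i=\zeta(i)$ for a solution $\zeta$ with the null control. By \eqref{eq:diss}, $\int_0^\infty|\zeta_1-\lambda|\,dt<\infty$. Let $u\in\Omega$ be a limit point of $(u^i)$, and let $(\bar\zeta,\bar b)$ be the solution from $u$ with the null control. By Lemma \ref{lem:comp}(a), $\bar\zeta$ is a uniform limit of time shifts of $\zeta$. Hence $\bar\zeta_1\equiv\lambda=x^*_1$.

Suppose that $\bar\zeta_l\equiv x^*_l$ for all $l\le i$. Summing \eqref{eq:ode} over $l\le i$ gives $\bar\zeta_{i+1}=\bar b_i$ a.e. If $m\ge1$, then $\bar b_i=0$ because $\bar\zeta_1<1$. If $m=0$, then $\bar b_i=\lambda F(x^*_i)$ because $F$ is continuous at $x^*_i$. Thus $\bar\zeta_{i+1}\equiv x^*_{i+1}$. By induction, $u=x^*$.
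\end{proof}

\emph{Upper bound.} Let $B$, $\Gamma$ and $(y^k)$ be as in Lemma \ref{lem:back}. We show that $V(y^0)\le\Gamma$. Fix $\eps\in(0,\lambda)$ and $k\ge1$ with $\|y^k-x^*\|<\eps$. By concatenation and Lemma \ref{lem:control}, some control has a solution from $y^k$ to $y^0$ on $[0,k]$ with $J\le\Gamma$.

Let $x'=x^*$ if $m=0$, and $x'=x^*\wedge y^k$ if $m\ge1$. Then $\|x'-y^k\|<\eps$. By Lemma \ref{lem:comp}(a), the solution from $x'$ for the same control ends at a point $y'$ with $\|y'-y^0\|<\eps$. Its cost is also at most $\Gamma$. Indeed, if $m=0$ then $b_m=a$ is unchanged, and if $m\ge1$ we apply Lemma \ref{lem:comp}(c). By \eqref{eq:IJ}, $c_k(x',y')\le\Gamma$.

If $m\ge1$, then $x'=(x'_1,0,0,\dots)$ with $\lambda-\eps<x'_1\le\lambda$. This state is reached from $x^*$ by stopping the arrivals for a time $\log(\lambda/x'_1)$, at cost $\lambda\log(\lambda/x'_1)$. Letting $\eps\downarrow0$ gives $V(y^0)\le\Gamma$ in both cases.

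\emph{Lower bound.} If $\Gamma=0$ in Lemma \ref{lem:back}, then \eqref{eq:diss} gives $\|y^0-x^*\|\le\|y^k-x^*\|$ for all $k$, so $x^*=y^0\in B$. Hence $\pi_n(B)\to0$ for every closed $B$ that does not contain $x^*$. Choose $\eps_n\to0$ with $\pi_n(\|y-x^*\|\le\eps_n)\ge1/2$ for large $n$. Let $O$ be open and $T>0$. By stationarity, there are states $x^n$ with $\|x^n-x^*\|\le\eps_n$ such that
\[
\pi_n(O)\ge\tfrac12\,\PP\big(X^n(T)\in O\,\big|\,X^n(0)=x^n\big).
\]
It follows that $\liminf_nn^{-1}\log\pi_n(O)\ge-\inf_{T>0,\,y\in O}c_T(x^*,y)=-\inf_OV$.

Finally, $V$ is lower semicontinuous by definition. Its sub-level sets are compact by Lemma \ref{lem:stattight} and the argument of Section \ref{sec:compact}. \qed

\section{Optimal Paths to Unbalanced States}\label{sec:conj}

We prove Theorem \ref{thm:conj}. Write $\alpha=\dot A$ and $\delta=\dot D$. By \eqref{eq:LJSQ}, the running cost is
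\begin{equation}\label{eq:run}
h\big(\|\alpha\|\,\big|\,\lambda\big)+\sum_{i\ge1}h\big(\delta_i\,\big|\,r_i(\zeta)\big),
\end{equation}
subject to the constraint that $\alpha_{i+1}=0$ whenever $\zeta_i<1$. If the cost is finite, then $\|\zeta\|$ is bounded by \eqref{eq:mass}. So some coordinate stays below $1$, and all later coordinates vanish identically.

From any finitely supported state $\xi\ge y^*$ one can reach $y^*$ in any prescribed time, at finite cost and without arrivals. To do so, lower the coordinates to their target values one at a time, starting with the highest index, each at constant speed. While coordinate $i$ is lowered at speed $\gamma_i$, $r_i$ is at least $\gamma_i$ times the time remaining in that stage. Hence $h(\gamma_i|r_i)$ is integrable. We call this the \emph{lowering procedure}.

Filling the levels up to $j$ without departures, and then lowering, reaches $y^*$ at finite cost. The sub-level sets of $I_x$ are compact, so optimal paths exist. Let $\zeta$ be optimal with $\zeta(\tau)=y^*$. Choose $s\in(0,\tau)$ such that $\zeta_{q+1}<1$ and $r_j(\zeta)\ge c/2$ on $[\tau-s,\tau]$. Since $j\ge q+2$, we have $\alpha_j=0$ on this interval, so $\zeta_j$ is nonincreasing there.

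\emph{Proof of \textup{(a)}.} Suppose that (a) fails. After decreasing $s$, we have $\delta_j=0$ on $[\tau-s,\tau]$. We construct a cheaper path. Let $t_1$ be the last time before $\tau$ at which $\zeta_{j-1}=1$. It exists because $\zeta_j$ must increase from $0$, and $t_1<\tau-s$.

Define an auxiliary path $\xi$ on $[t_1,\tau]$. It starts from $\zeta(t_1)$ with the $j$-th coordinate raised to $1$. It stays constant until $\tau-s$ and then moves to $y^*$ by the lowering procedure. It has finite cost, no arrivals, and bounded departure rates $\gamma_i$ with $\int\gamma_j\,dt=1-c$.

For small $\eps>0$, the new path follows $\zeta$ up to time $t_1$. It then spends an inserted interval of length $\eps$ with no departures and with $\alpha_j=1-\zeta_j(t_1)$ as its only arrival rate. This costs $O(\eps)$ and leads to the state $(1-\eps)\zeta(t_1)+\eps\xi(t_1)$. From there it follows $(1-\eps)\zeta+\eps\xi$, with arrival rates $(1-\eps)\alpha$ and departure rates $(1-\eps)\delta+\eps\gamma$, and ends at $y^*$.

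The constraint on arrivals is satisfied, because $\zeta_i(t)=1$ implies $\xi_i(t)=1$ for $t\in(t_1,\tau]$. Indeed, $\zeta_i(t)=1$ forces $i\le j-2$ before time $\tau-s$, and $i\le q$ afterwards.

By convexity, each term of \eqref{eq:run} for the mixture is at most its value for $\zeta$ plus $\eps$ times its value for $\xi$. For the $j$-th departure term on $[\tau-s,\tau]$ we have a better bound. There the mixture has $r_j$ equal to some $\hat r\in[c/4,\,r_j(\zeta)+\eps]$, so
\[
h(\eps\gamma_j|\hat r)\le h\big(0\,\big|\,r_j(\zeta)\big)+\gamma_j\,\eps\log\eps+O(\eps).
\]
The cost of the new path therefore exceeds that of $\zeta$ on $[0,\tau]$ by at most $(1-c)\eps\log\eps+O(\eps)$.

The new path has duration $\tau+\eps$, so we speed it up by the factor $\sigma=1+\eps/\tau$. Since $h(\sigma a|b)/\sigma\le h(a|b)+a\log\sigma$ and the total flux is bounded, this adds only $O(\eps)$ to the cost. After time $\tau$ we follow $\zeta$. For small $\eps$ the resulting path is strictly cheaper than $\zeta$, a contradiction.

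\emph{Proof of \textup{(b)}.} Suppose that $\zeta$ is affine on $[\tau-s,\tau]$, and write $r_i=r_i(\zeta)$. By (a), $\delta_j=-\dot\zeta_j$ is a positive constant there. The function $r_{j-1}$ is affine, nonnegative and zero at $\tau$, so it is nonincreasing. Hence
\[
\delta_{j-1}\ge-\dot\zeta_{j-1}\ge-\dot\zeta_j=\delta_j>0.
\]
Finiteness of the cost then forces $r_{j-1}>0$ on $[\tau-s,\tau)$.

Let $\phi$ be smooth with compact support in $(\tau-s,\tau)$. For small $|\eps|$ we may replace $D_j$ by $D_j-\eps\phi$. This changes $\delta_j$, $r_j$ and $r_{j-1}$ by $-\eps\dot\phi$, $\eps\phi$ and $-\eps\phi$. By optimality the derivative of the cost at $\eps=0$ vanishes:
\[
\int_{\tau-s}^\tau\Big[-\dot\phi\,\log\frac{\delta_j}{r_j}+\phi\Big(\frac{\delta_{j-1}}{r_{j-1}}-\frac{\delta_j}{r_j}\Big)\Big]dt=0.
\]
Integrating by parts, we obtain $\delta_{j-1}/r_{j-1}=(\delta_j+\dot r_j)/r_j$ a.e.\ on $(\tau-s,\tau)$. The right side is bounded. The left side is at least $\delta_j/r_{j-1}$, which tends to infinity as $t\uparrow\tau$. This contradiction proves (b). \qed

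\begin{thebibliography}{99}
\small

\bibitem{BSh} D. P. Bertsekas and S. E. Shreve. \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.

\bibitem{BS} V. S. Borkar and R. Sundaresan. Asymptotics of the invariant measure in mean field models with jumps. \emph{Stoch. Syst.} 2 (2012), 322--380.

\bibitem{BFW} A. Budhiraja, E. Friedlander and R. Wu. Many-server asymptotics for join-the-shortest-queue: Large deviations and rare events. \emph{Ann. Appl. Probab.} 31 (2021), 2376--2419. With errata at arXiv:1904.04938.

\bibitem{BW} A. Budhiraja and R. Wu. Large deviation asymptotics for the supermarket model with growing choices. arXiv:2508.08586, 2025.

\bibitem{CM} M. G. Crandall and A. Majda. Monotone difference approximations for scalar conservation laws. \emph{Math. Comp.} 34 (1980), 1--21.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

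\bibitem{DEW} P. Dupuis, R. S. Ellis and A. Weiss. Large deviations for Markov processes with discontinuous statistics, I: General upper bounds. \emph{Ann. Probab.} 19 (1991), 1280--1297.

\bibitem{DRW} P. Dupuis, K. Ramanan and W. Wu. Large deviation principle for finite-state mean field interacting particle systems. arXiv:1601.06219, 2016.

\bibitem{FK} J. Feng and T. G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}, 3rd ed. Springer, 2012.

\bibitem{GW} V. Gupta and N. Walton. Load balancing in the nondegenerate slowdown regime. \emph{Oper. Res.} 67 (2019), 281--294.

\bibitem{Lu} Y. Lu, Q. Xie, G. Kliot, A. Geller, J. R. Larus and A. Greenberg. Join-Idle-Queue: A novel load balancing algorithm for dynamically scalable web services. \emph{Perform. Eval.} 68 (2011), 1056--1071.

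\bibitem{LM} M. J. Luczak and C. McDiarmid. On the maximum queue length in the supermarket model. \emph{Ann. Probab.} 34 (2006), 493--527.

\bibitem{Mit} M. Mitzenmacher. The power of two choices in randomized load balancing. \emph{IEEE Trans. Parallel Distrib. Syst.} 12 (2001), 1094--1104.

\bibitem{MBLW} D. Mukherjee, S. C. Borst, J. S. H. van Leeuwaarden and P. A. Whiting. Universality of power-of-$d$ load balancing in many-server systems. \emph{Stoch. Syst.} 8 (2018), 265--292.

\bibitem{PR} R. I. A. Patterson and D. R. M. Renger. Large deviations of reaction fluxes. arXiv:1802.02512, 2018.

\bibitem{PV} A. A. Puhalskii and A. A. Vladimirov. A large deviation principle for join the shortest queue. \emph{Math. Oper. Res.} 32 (2007), 700--710.

\bibitem{Tur} S. R. E. Turner. The effect of increasing routing choice on resource pooling. \emph{Probab. Engrg. Inform. Sci.} 12 (1998), 109--124.

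\bibitem{VDK} N. D. Vvedenskaya, R. L. Dobrushin and F. I. Karpelevich. Queueing system with selection of the shortest of two queues: An asymptotic approach. \emph{Probl. Inf. Transm.} 32 (1996), 15--27.

\bibitem{WW} Z. Wang and R. Wu. Moderate deviation principle for join-the-shortest-queue-$d$ systems. arXiv:2503.03695, 2025.

\bibitem{YS} S. Yasodharan and R. Sundaresan. A sufficient condition for the quasipotential to be the rate function of the invariant measure of countable-state mean-field interacting particle systems. arXiv:2110.12640, 2021.

\end{thebibliography}

\end{document}
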